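# Monotonicity of the fractional Fisher information from the binomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toscani proved that the relative fractional Fisher information decreases, at an explicit rate, along the central limit theorem for symmetric stable laws. We give a short, self-contained proof that uses neither the projection property of scores nor a variance-drop or maximal-correlation inequality. A bound on the information of a sum of $n$ terms is equivalent to an inequality between two kernels. Multiplying that inequality by a fixed kernel and comparing binomial coefficients gives the bound for $n+1$ terms. The same criterion shows that Toscani's constant is optimal.

## 1. The theorem and its background

Fix $1<\lambda<2$ and write $\hat f(t)=\int e^{-itx}f(x)\,dx$. As in [T1], the fractional derivative is given by
$$\widehat{\mathcal D_\alpha f}(t)=i\operatorname{sgn}(t)\,|t|^\alpha\hat f(t).$$

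Let $Y$ be a centered random variable with density $f$. Put $\varphi_Y=\hat f$ and $u_Y=\mathcal D_{\lambda-1}f+xf/\lambda$. Then $u_Y$ is a real tempered distribution, and its Fourier transform is the continuous function
$$\psi_Y(t)=i\operatorname{sgn}(t)\,|t|^{\lambda-1}\varphi_Y(t)+\frac i\lambda\,\varphi_Y'(t). \tag{1}$$
Since $Y$ is centered, $\psi_Y(0)=0$.

The *relative fractional score* of $Y$ is the function $\rho$ with $u_Y=\rho f$. The *relative fractional Fisher information* is
$$I_\lambda(Y)=\int|\rho|^2f\,dx=\int_{\{f>0\}}\Big(\frac{\mathcal D_{\lambda-1}f}{f}+\frac x\lambda\Big)^2f\,dx .$$
As for the classical Fisher information, $I_\lambda(Y)=+\infty$ if there is no score in $L^2(f\,dx)$.

The identity $u_Y=\rho f$ is also used in the proof in [T1]. The Appendix shows that it follows from finiteness of the last integral for the smooth densities of [T1, Lemma 1]. It also shows that for rough densities the theorem is false without this identity.

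**Theorem 1** (Toscani [T1, Theorem 4]). *Let $X_1,X_2,\dots$ be independent copies of a centered random variable $X$ with a density, and let $T_n=n^{-1/\lambda}(X_1+\dots+X_n)$. Then, for every $n\ge2$,*
$$I_\lambda(T_n)\le\Big(\frac{n-1}{n}\Big)^{(2-\lambda)/\lambda}I_\lambda(T_{n-1}). \tag{2}$$
*In particular, if $I_\lambda(X)<\infty$, then $I_\lambda(T_n)$ is finite, decreases in $n$, and is at most $n^{-(2-\lambda)/\lambda}I_\lambda(X)$.*

### Previous proofs

The classical case $\lambda=2$ is due to Artstein, Ball, Barthe and Naor [ABBN]. Simpler proofs were given by Tulino and Verdú [TV] and by Madiman and Barron [MB]. Toscani adapted the argument of [MB] to $\lambda<2$, and applied the result in [T2]. His proof has two ingredients:

* **Score projection.** The score of a sum is a conditional expectation of the score of a subsum, as in Stam [St].
* **Variance drop.** Hoeffding's inequality for $U$-statistics [H] is applied to the $n$ leave-one-out scores.

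The simplest earlier argument that I know is Courtade's [C]. It is written for $\lambda=2$, and carries over to $\lambda<2$ by Toscani's projection identity. It keeps the first ingredient. For the second it quotes the theorem of Dembo, Kagan and Shepp [DKS] that the maximal correlation of the $m$-th and $n$-th partial sums is $\sqrt{m/n}$ for $m\le n$. See [CC] for recent extensions.

The difficulty then lies in the quoted inequality. It needs its own proof, by the Hoeffding decomposition, by martingale differences, or by the information inequality of Kamath and Nair [KN].

### What is new

The proof in Section 2 dispenses with both ingredients. It has no conditional expectations, leave-one-out sums, orthogonal decompositions or smoothing. It also does not need the auxiliary functionals $I_{\lambda,\upsilon}$ of [T1].

The only general tools are Cauchy–Schwarz, Riesz representation in Hilbert space, and uniqueness of Fourier transforms. The step from $n$ to $n+1$ reduces to
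$$\binom{n-1}{k-1}\le\binom{n}{k-1}.$$

Section 2 is the entire proof. Section 3 shows in addition that the constant in (2) is optimal for every $n$ and $\lambda$.

## 2. Proof of Theorem 1

For kernels $K,L:\mathbb R^2\to\mathbb C$, write $K\succeq0$ if
$$\sum_{j,l}c_j\overline{c_l}\,K(t_j,t_l)\ge0$$
for all finite families $t_j\in\mathbb R$, $c_j\in\mathbb C$. Write $K\preceq L$ if $L-K\succeq0$. Products and powers of kernels are pointwise.

**Lemma 2.** *Let $Y$ be centered with density $f$, and let $0\le M<\infty$. Then $I_\lambda(Y)\le M$ if and only if*
$$\psi_Y(s)\overline{\psi_Y(t)}\ \preceq\ M\Big(\varphi_Y(s-t)-\varphi_Y(s)\overline{\varphi_Y(t)}\Big).$$

*Proof.* Written out, the kernel inequality says that for every finite sum $p(x)=\sum_jc_je^{-it_jx}$,
$$\Big|\sum_jc_j\psi_Y(t_j)\Big|^2\le M\operatorname{Var}p(Y), \tag{3}$$
where $\operatorname{Var}W=\mathbb E|W|^2-|\mathbb EW|^2$.

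Suppose $I_\lambda(Y)\le M$. Then $\psi_Y=\widehat{\rho f}$, so $\sum_jc_j\psi_Y(t_j)=\mathbb E[\rho(Y)p(Y)]$ and $\mathbb E\rho(Y)=\psi_Y(0)=0$. Cauchy–Schwarz gives (3).

Conversely, (3) shows that $p\mapsto\sum_jc_j\psi_Y(t_j)$ is a well-defined linear functional of norm at most $\sqrt M$ on a subspace of $L^2(f\,dx)$. By Riesz representation it equals $p\mapsto\int p\rho f$ for some $\rho$ with $\int|\rho|^2f\le M$. Taking $p(x)=e^{-itx}$ gives $\psi_Y=\widehat{\rho f}$, that is, $u_Y=\rho f$. ∎

*Proof of Theorem 1.* We must show that $J_n=n^{2/\lambda-1}I_\lambda(T_n)$ is nonincreasing. Write $\varphi=\varphi_X$ and $\psi=\psi_X$, and define the kernels
$$P=\psi(s)\overline{\psi(t)},\qquad B=\varphi(s)\overline{\varphi(t)},\qquad C=\varphi(s-t)-\varphi(s)\overline{\varphi(t)} .$$

Multiplication by $B$ or by $C$ preserves positivity. Indeed, each has the form $\mathbb E[W_s\overline{W_t}]$, with $W_t=\varphi(t)$ and $W_t=e^{-itX}-\varphi(t)$ respectively. So it suffices to replace $c_j$ by $c_jW_{t_j}$ in the definition of $K\succeq 0$ and take expectations. In particular, $B^jC^k\succeq0$ for all $j,k\ge0$.

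Put $b=n^{1/\lambda}$, so that $b^{\lambda-1}=n/b$. By independence, (1) and the chain rule,
$$\varphi_{T_n}(bt)=\varphi(t)^n,\qquad \psi_{T_n}(bt)=\frac nb\,\varphi(t)^{n-1}\psi(t).$$
The bound $J_n\le M$ means $I_\lambda(T_n)\le Mn/b^2$. By Lemma 2, applied at the points $(bs,bt)$, it is therefore equivalent to
$$B^{n-1}P\ \preceq\ M\,\frac{(B+C)^n-B^n}{n}\ =\ M\sum_{k=1}^n\frac1k\binom{n-1}{k-1}B^{n-k}C^k. \tag{4}$$

Suppose that $J_n\le M<\infty$. Multiply (4) by $B$, and then increase the coefficients:
$$B^nP\ \preceq\ M\sum_{k=1}^{n}\frac1k\binom{n-1}{k-1}B^{n+1-k}C^k\ \preceq\ M\sum_{k=1}^{n+1}\frac1k\binom{n}{k-1}B^{n+1-k}C^k .$$
This is (4) for $n+1$. Hence $J_{n+1}\le M$. ∎

**Credit for the ingredients.** Lemma 2 is an instance of the standard membership criterion for a reproducing kernel Hilbert space [A]. The link between Fisher information and the covariance kernel of $e^{itY}$ is familiar in statistics [FM]. Preservation of positivity under products is Schur's theorem [Sc], whose one-line proof was included above.

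The term $\binom nkB^{n-k}C^k$ is the covariance kernel of the $k$-th Hoeffding component of $e^{-it(X_1+\dots+X_n)}$. This explains where the saving comes from. Exponentials of a sum factorize, so the binomial theorem supplies these terms directly, and the decomposition never has to be constructed.

**The classical case.** The proof works unchanged for $\lambda=2$. For $Y$ of finite variance, $I_2(Y)=I(Y)-1+\mathbb EY^2/4$, where $I$ is the usual Fisher information. So it also proves the i.i.d. monotonicity theorem for $I$ of [ABBN].

## 3. The constant is optimal

**Proposition 3.** *For every $1<\lambda<2$ and $n\ge2$, the constant in (2) cannot be lowered.*

*Proof.* Let $Z$ have characteristic function $e^{-|t|^\lambda}$, and let $G$ be an independent standard Gaussian. Put $Y_\sigma=Z+\sigma G$ for $\sigma>0$. By (1),
$$\psi_{Y_\sigma}(t)=-\frac{i\sigma^2t}{\lambda}\,e^{-|t|^\lambda-\sigma^2t^2/2}=\frac\sigma\lambda\,\mathbb E\big[Ge^{-itY_\sigma}\big].$$
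By Cauchy–Schwarz, (3) holds with $M=\sigma^2/\lambda^2$. Lemma 2 then gives the upper bound below. The lower bound is (3) with $M=I_\lambda(Y_\sigma)$ at the single point $t=s/\sigma$, where $s>0$:
$$\frac{s^2}{\exp\big(s^2+2(s/\sigma)^\lambda\big)-1}\ \le\ \frac{\lambda^2}{\sigma^2}\,I_\lambda(Y_\sigma)\ \le\ 1 .$$
Letting $\sigma\to\infty$ and then $s\to0$ shows that $I_\lambda(Y_\sigma)\sim\sigma^2/\lambda^2$.

For $X=Y_\sigma$, the variable $T_n$ has the law of $Y_{\sigma n^{1/2-1/\lambda}}$. Therefore
$$\frac{I_\lambda(T_n)}{I_\lambda(T_{n-1})}\longrightarrow\Big(\frac{n-1}n\Big)^{(2-\lambda)/\lambda}\qquad(\sigma\to\infty).\qquad∎$$

## Appendix. Densities with zeros

This appendix concerns only how the definition is read. It is not used in the proofs above.

When $u_Y$ is a locally integrable function, let
$$I^\circ_\lambda(Y)=\int_{\{f>0\}}\frac{u_Y^2}{f}\,dx$$
be the bare integral displayed in [T1]. It equals $I_\lambda(Y)$ whenever $u_Y=0$ almost everywhere on $\{f=0\}$. This holds if $f>0$ almost everywhere, and also if $I_\lambda(Y)<\infty$. So, by Theorem 1, if $I_\lambda(X)<\infty$ then $I^\circ_\lambda(T_n)=I_\lambda(T_n)$ for all $n$.

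Since $\mathcal D_{\lambda-1}$ is nonlocal, $u_Y$ need not vanish on $\{f=0\}$ in general. Part (a) below shows that our reading loses nothing for smooth densities. Part (b) shows that it is needed for rough ones.

**Proposition 4.** *Let $1<\lambda<2$.*

*(a) If $f$ is locally Lipschitz, then $I^\circ_\lambda(Y)=I_\lambda(Y)$.*

*(b) There is a centered $X$ with a Hölder continuous density such that $I^\circ_\lambda(X)<\infty$ and $I^\circ_\lambda(T_2)=\infty$.*

*Proof.* Put $\alpha=\lambda-1$. For a density $f$ that is locally Hölder of some order greater than $\alpha$, we have the standard formula
$$\mathcal D_\alpha f(x)=\kappa\int_0^\infty\frac{f(x+y)-f(x-y)}{y^{1+\alpha}}\,dy,\qquad \frac1\kappa=2\int_0^\infty\frac{\sin y}{y^{1+\alpha}}\,dy>0. \tag{5}$$
For test functions this follows by taking Fourier transforms. It passes to $f$ by duality and Fubini, since both operators are antisymmetric.

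The right side of (5) is continuous in $x$. For the part $y\le1$ this follows from dominated convergence. The part $y>1$ is a convolution of $f\in L^1$ with a bounded function.

(a) If $I^\circ_\lambda(Y)=\infty$, both quantities are infinite. So assume $I^\circ_\lambda(Y)<\infty$. We show that the continuous function $u=u_Y$ vanishes on $\{f=0\}$.

Near a finite endpoint $x_0$ of a component of $\{f>0\}$, we have $f(x)=O(|x-x_0|)$. Finiteness of the integral therefore forces $u(x_0)=0$. Such endpoints are dense in the boundary of $\{f>0\}$, so $u$ vanishes on that boundary. It remains to show that $\{f=0\}$ has empty interior.

Suppose that an interval $U$ is a component of that interior. For $x\in U$, (5) gives
$$u(x)=\kappa\int\frac{\operatorname{sgn}(y-x)}{|y-x|^{1+\alpha}}\,f(y)\,dy,\qquad u'(x)=\kappa(1+\alpha)\int\frac{f(y)}{|y-x|^{2+\alpha}}\,dy>0 .$$
But $u$ tends to $0$ at both ends of $U$. At a finite end this was just proved, and at an infinite end it follows from the first formula. This is impossible for a strictly increasing function.

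(b) Choose $\beta\in(\alpha,1)$, and let $X$ have density $f(x)=c(1-x^2)_+^\beta$. By (5), $u_X$ is bounded on $[-1,1]$. Since $\beta<1$, we get $I^\circ_\lambda(X)<\infty$.

The density $g$ of $T_2$ is $\beta$-Hölder, and is positive exactly on $(-a,a)$, where $a=2^{1-1/\lambda}$. Since $f$ is bounded and supported on $[-1,1]$, we have $g(x)=O(a-x)$ as $x\uparrow a$. By (5), $u_{T_2}$ is continuous and
$$u_{T_2}(a)=-\kappa\int_0^\infty\frac{g(a-y)}{y^{1+\alpha}}\,dy<0 .$$
Hence $\int_{-a}^a u_{T_2}^2/g\,dx=\infty$. ∎
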